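\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ag}{A(G)}
\newcommand{\vng}{VN(G)}
\newcommand{\ucb}{UCB(\widehat{G})}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Multipliers, homomorphisms, and complemented ideals]{Multipliers,
homomorphisms of Fourier algebras, and complemented ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a large class of amenable groups $G$, we construct automorphisms of the
Fourier algebra $\ag$ which move every multiplier by an element of $\ag$, and
which are not given by finitely many affine or anti-affine maps on sets of the
coset ring. Thus Cohen's description of homomorphisms does not extend to
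amenable groups, even when inversion is taken into account. The same
construction yields a complemented ideal in $\ag$ with no bounded approximate
identity, so the theorem of Rudin and Rosenthal does not extend either. The
class contains the finitary symmetric group, Grigorchuk's group, and a nilpotent
group of class two. The homomorphism theorem also fails for compact groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be locally compact groups. Every homomorphism from the Fourier
algebra $\ag$ into the Fourier-Stieltjes algebra $B(H)$ is given by composition
with a partially defined map from $H$ to $G$. The homomorphism problem asks
which maps occur. For abelian groups, Cohen \cite{Co} proved that they are the
piecewise affine ones, and Host \cite{Ho} extended this to virtually abelian
$G$. For amenable $G$, Ilie-Spronk \cite{IS} showed that the piecewise affine
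maps give exactly the \emph{completely bounded} homomorphisms (see also Daws
\cite{Da}). Without complete boundedness one must admit inversion, which induces
an isometric automorphism of $\ag$. Pham \cite{Ph} proved that every
\emph{contractive} homomorphism comes from an affine or an anti-affine map, and
Kuznetsova-Roydor \cite{KR} treated isomorphisms of small norm. These theorems
point to the following common extension, in which ``mixed'' means that each
piece may be affine or anti-affine.

\medskip

\noindent\textbf{Problem A.} \textit{Let $G$ be amenable. Is every homomorphism
$\ag\to B(H)$ induced by a mixed piecewise affine map?}

\medskip

The ideal theory of $\ag$ has a gap of the same kind. For abelian $G$, the hull
of a complemented ideal lies in the coset ring, by Rudin \cite{Ru} and Rosenthal
\cite{Ro}, and the ideal has a bounded approximate identity (cf.\ Liu-van
Rooij-Wang \cite{LRW}). For amenable $G$, the same conclusions hold for
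\emph{completely} complemented ideals, by Wood \cite{Wo} and
Forrest-Kaniuth-Lau-Spronk \cite{FKLS}. Brannan-Forrest-Zwarich \cite{BFZ} found
complemented ideals over free groups which are not completely complemented. They
also showed that an almost connected group without such ideals must be amenable.

\medskip

\noindent\textbf{Problem B.} \textit{Let $G$ be amenable. Is every complemented
ideal in $\ag$ completely complemented? Does it at least have a bounded
approximate identity?}

\medskip

As far as we know, both problems have remained open. For groups containing a
non-abelian free group, counterexamples come from Leinert sets (cf.\
\cite{Le,IS,B FZ,CS}). An amenable group has no infinite Leinert set, so that
construction is not available here.

We show that both problems have negative answers. The results are as follows.

\begin{itemize}
\item \textit{Automorphisms.} If a discrete group $G$ contains a \emph{switching
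sequence} (Definition \ref{d:switch}), then $\ag$ has continuum many
automorphisms of norm at most $5$ which are not induced by mixed piecewise
affine maps (Theorem \ref{t:hom}). Many familiar amenable groups contain such
sequences (Remark \ref{r:examples}).
\item \textit{Compact groups.} Problem A also has a negative answer for every
compact connected group whose commutator subgroup is not a Lie group (Corollary
\ref{c:compact}).
\item \textit{Ideals.} For discrete $G$ with a switching sequence, $\ag$ has a
complemented ideal isomorphic to $\ell_2$ with the pointwise product (Theorem
\ref{t:ideal}).
\item \textit{A characterization.} Among $2$-groups with finite conjugacy
classes, each problem has a positive answer exactly for the virtually abelian
ones (Corollary \ref{c:fc}).
\end{itemize}

Section 3 adapts the method by which Hu-Neufang-Ruan \cite{HNR} recognize a
Banach algebra $A$ inside its multiplier algebra. Suppose that $A$ is weakly
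sequentially complete and has a sequential bounded approximate identity. They
show that a left multiplier belongs to $A$ once its adjoint maps $A^*$ into
$\langle A^*A\rangle$, and they remove the countability assumption by passing to
small subalgebras. The sequential argument goes back to Lau-\"{U}lger \cite{LU}
and \"{U}lger \cite{Ul}. In our amenable discrete examples, the \emph{difference of two
homomorphisms} satisfies this test. Our construction rests on finding pairs $x_j,y_j\in G$
for which $\sum c_j(\lambda(x_j)-\lambda(y_j))$ converges in norm whenever
$(c_j)\in\ell_2$. Amenability does not exclude this, since the trivial
representation annihilates each difference.

The main step is to make these differences anticommute. The products
that we use are modelled on the Jordan-Wigner transformation \cite{JW}. The norm
estimate for anticommuting operators is classical, and the resulting projection
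is a relative of the projection onto a spin factor (cf.\ Effros-St\o rmer
\cite{ES}). What is new is that the anticommuting operators can be differences
of elements of an amenable group, in all of its unitary representations at once.

The paper is organized as follows. Section 2 fixes the notation. Section 3
contains the operator form of the multiplier test, and Section 4 introduces
switching sequences. Problems A and B are solved in Sections 5 and 6,
respectively.

\section{Preliminaries}

We refer to Eymard \cite{Ey} for $\ag$, $B(G)$, and $\vng=\ag^*$. Every $\mu\in
B(G)$ can be written as $\mu(g)=\langle\pi(g)\xi,\eta\rangle$, where $\pi$ is a
unitary representation and $\|\mu\|=\|\xi\|\,\|\eta\|$. If $H$ is a subgroup of
$G$ with the discrete topology, then restriction is a contraction from $B(G)$
into $B(H)$. Being the predual of a von Neumann algebra, $\ag$ is weakly
sequentially complete (WSC); see \cite[Corollary III.5.2]{Ta}.

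Let $G$ be discrete, with left regular representation $\lambda$. Then
\begin{equation}\label{e:l2}
\ell_2(G)\subseteq\ag\subseteq c_0(G),\qquad \|f\|_{\ag}\le\|f\|_2\quad
(f\in\ell_2(G)).
\end{equation}
In this case, the closed linear span $\ucb$ of $\ag\cdot\vng$ is the norm closed
linear span of $\lambda(G)$. If $G$ is also amenable, then $\ag$ has a bounded
approximate identity (BAI). Moreover, $B(G)$ is then the dual of $\ucb$, and it
is the algebra of all multipliers of $\ag$.

A non-empty subset $C$ of a group $H$ is a \emph{coset} if $rs^{-1}t\in C$ for
all $r,s,t\in C$. In that case $K=CC^{-1}$ is a subgroup, and $C=Kc$ for every
$c\in C$. A map $\theta:C\to G$ is \emph{affine}, respectively
\emph{anti-affine}, if for all $r,s,t\in C$,
$$\theta(rs^{-1}t)=\theta(r)\theta(s)^{-1}\theta(t),\quad\text{respectively}\quad
\theta(rs^{-1}t)=\theta(t)\theta(s)^{-1}\theta(r).$$
The \emph{coset ring} $\Omega(H)$ is the Boolean algebra generated by the open
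cosets of $H$. Each of its members is a finite union of sets
$C_0\setminus(C_1\cup\dots\cup C_m)$, where the $C_l$ are open cosets, and has
its characteristic function in $B(H)$.

A continuous map $\alpha:Y\to G$, where $Y\subseteq H$, is \emph{mixed piecewise
affine} if $Y$ is a finite union of members of $\Omega(H)$, on each of which
$\alpha$ is the restriction of an affine or an anti-affine map defined on a
coset. It is \emph{piecewise affine} if affine maps suffice. A homomorphism
$\Phi:\ag\to B(H)$ is \emph{induced} by $\alpha$ if $\Phi u=u\circ\alpha$ on $Y$
and $\Phi u=0$ off $Y$, for all $u\in\ag$. Since $\ag$ separates points and
vanishes nowhere, $\Phi$ determines both $Y$ and $\alpha$.

\section{Operators mapping the multiplier algebra into $\ag$}

In this section, $G$ is an amenable discrete group. Let $T$ be a bounded
operator on $\ag$ such that $T^*\lambda(g)\in\ucb$ for all $g\in G$. The formula
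$$(\widetilde T\mu)(g)=\langle T^*\lambda(g),\mu\rangle\qquad
(\mu\in B(G),\ g\in G)$$
extends $T$ to a map from $B(G)$ into $\ell_\infty(G)$.

\begin{theorem}\label{t:test}
For $T$ as above, consider the following statements.

(i) $T^*(\vng)\subseteq\ucb$.

(ii) $T^{**}(m)=0$ for all $m\in\ucb^\perp$.

(iii) $T$ is weakly compact.

(iv) $\widetilde T(B(G))\subseteq\ag$.

\noindent Then (i) $\Longleftrightarrow$ (ii) $\Longleftrightarrow$ (iii)
$\Longrightarrow$ (iv).
\end{theorem}

\begin{proof}
The Hahn-Banach theorem gives (i) $\Longleftrightarrow$ (ii).

(i) $\Longrightarrow$ (iii). Let $(u_n)$ be a bounded sequence in $\ag$. By
\eqref{e:l2}, all the $u_n$ are supported in one countable subgroup. Passing to
a subsequence, we may therefore assume that $(u_n)$ converges pointwise on $G$.
Then $\langle w,u_n\rangle$ converges for every $w\in\ucb$, and (i) shows that
$(Tu_n)$ is weakly Cauchy. Since $\ag$ is WSC, $(Tu_n)$ converges weakly. So $T$
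is weakly compact by the Eberlein-\v{S}mulian theorem.

(iii) $\Longrightarrow$ (i). The adjoint of a weakly compact operator is
weak$^*$-weak continuous. The span of $\lambda(G)$ is weak$^*$ dense in $\vng$,
and $T^*$ maps it into the weakly closed space $\ucb$.

(iii) $\Longrightarrow$ (iv). Let $\mu\in B(G)$, and let $(e_i)$ be a BAI of
$\ag$. The net $(e_i\mu)$ is bounded in $\ag$ and converges pointwise to $\mu$.
Hence $T(e_i\mu)\to\widetilde T\mu$ pointwise. By (iii), the net $(T(e_i\mu))$
has a weak cluster point in $\ag$, which must be $\widetilde T\mu$.
\end{proof}

We call $T$ \emph{negligible} if it satisfies (i)-(iii). When $T$ is
multiplication by $\mu\in B(G)$, we have $\widetilde T1=\mu$, and the
implication (i) $\Longrightarrow$ (iv) is the discrete case of the
characterization of $\ag$ inside $B(G)$ in \cite[Theorem 11]{HNR}.

\begin{remark}\label{r:ansatz}
Let $\sigma$ be a permutation of $G$ which interchanges $x_j$ and $y_j$ for a
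sequence of disjoint pairs, and fixes all other points. Put $Tu=u\circ\sigma-u$.
Then, formally,
$$T^*w=\sum_j\langle w,\delta_{y_j}-\delta_{x_j}\rangle
\bigl(\lambda(x_j)-\lambda(y_j)\bigr)\qquad(w\in\vng),$$
and the coefficients are square summable by \eqref{e:l2}. Condition (i) thus
follows from an $\ell_2$-estimate for the differences
$\lambda(x_j)-\lambda(y_j)$. The estimate in the next section also gives (iii)
and (iv) directly, with explicit constants, and it holds without amenability.
\end{remark}

\section{Switching sequences}

\begin{definition}\label{d:switch}
A \emph{switching sequence} in a group $G$ is a sequence of pairs
$(x_j,y_j)_{j\in\N}$ in $G$, with $x_j\ne y_j$ for all $j$, such that
$$gx_ig^{-1}=y_i\quad\text{and}\quad gy_ig^{-1}=x_i\qquad
\text{whenever } i<j \text{ and } g\in\{x_j,y_j\}.$$
\end{definition}

For $i<j$, neither $x_j$ nor $y_j$ commutes with $x_i$ or with $y_i$. So all the
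elements of a switching sequence are distinct.

\begin{theorem}\label{t:estimate}
Let $(x_j,y_j)$ be a switching sequence in a locally compact group $G$.

(i) For every unitary representation $\pi$ of $G$ and every $c=(c_j)\in\ell_2$,
the series $\sum_jc_j(\pi(x_j)-\pi(y_j))$ converges in norm, and its sum has
norm at most $2\sqrt2\,\|c\|_2$.

(ii) For every $\mu\in B(G)$, we have
$\sum_j|\mu(x_j)-\mu(y_j)|^2\le8\|\mu\|^2$.
\end{theorem}

\begin{proof}
(i) Put $t_j=\pi(x_j)-\pi(y_j)$. Let $i<j$ and $g\in\{x_j,y_j\}$. Then
$\pi(g)t_i\pi(g)^*=-t_i$, so $t_i$ anticommutes with $\pi(g)^*$. It follows that
$t_it_j^*+t_j^*t_i=0$. Taking adjoints, we obtain this identity for all
$i\ne j$. For a finite sum $S=\sum c_jt_j$, we therefore have
$$S^*S\le S^*S+SS^*=\sum_j|c_j|^2(t_j^*t_j+t_jt_j^*)\le8\|c\|_2^2\cdot1,$$
since $\|t_j\|\le2$. This gives both the convergence and the bound.

(ii) Write $\mu=\langle\pi(\cdot)\xi,\eta\rangle$ with
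$\|\mu\|=\|\xi\|\,\|\eta\|$. By (i),
$$\Bigl|\sum_jc_j\bigl(\mu(x_j)-\mu(y_j)\bigr)\Bigr|
\le2\sqrt2\,\|c\|_2\,\|\mu\|$$
for all finitely supported $c$. Take the supremum over $\|c\|_2\le1$.
\end{proof}

\begin{corollary}\label{c:operator}
Let $(x_j,y_j)$ be a switching sequence in a locally compact group $G$. Let $H$
be a subgroup containing it, with the discrete topology, and let $(f_j)$ be an
orthogonal sequence in $\ell_2(H)$ with $\|f_j\|_2\le k$. Then
$$T\mu=\sum_j\bigl(\mu(x_j)-\mu(y_j)\bigr)f_j$$
defines an operator from $B(G)$ into $A(H)$ of norm at most $2\sqrt2\,k$. If
$G=H$ is discrete and amenable, then the restriction of $T$ to $\ag$ is
negligible.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{t:estimate}(ii) and \eqref{e:l2}.
In the second case, let $w\in\vng$. By \eqref{e:l2}, $w$ is a bounded functional
on $\ell_2(G)$, so $(\langle w,f_j\rangle)\in\ell_2$. The adjoint of $T|_{\ag}$
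sends $w$ to $\sum_j\langle w,f_j\rangle(\lambda(x_j)-\lambda(y_j))$. This
series converges in norm by Theorem \ref{t:estimate}(i), so its sum lies in
$\ucb$. Thus Theorem \ref{t:test}(i) holds.
\end{proof}

Switching sequences arise from commuting subgroups.

\begin{proposition}\label{p:construct}
Let $L_1,L_2,\dots$ be subgroups of $G$ such that $L_i$ and $L_j$ commute
elementwise for $i\ne j$. Assume that each $L_j$ has elements $a_j$ and $b_j$
with
\begin{equation}\label{e:ab}
a_jb_j\ne b_ja_j\quad\text{and}\quad a_jb_j^2=b_j^2a_j.
\end{equation}
Put $a_j'=b_ja_jb_j^{-1}$. Then
$$x_j=b_1b_2\cdots b_{j-1}a_j,\qquad y_j=b_1b_2\cdots b_{j-1}a_j'$$
form a switching sequence.
\end{proposition}

\begin{proof}
By \eqref{e:ab}, $a_j\ne a_j'$, and conjugation by $b_j$ interchanges $a_j$ and
$a_j'$. Since the $b_l$ commute with each other, conjugation by $b_i$
interchanges $x_i$ and $y_i$. Let $i<j$ and $g\in\{x_j,y_j\}$. Then $g=b_ig'$,
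where $g'$ is the product of the $b_l$ with $l<j$, $l\neq i$, and an element of
$L_j$. Each of these factors of $g'$ commutes with $x_i$ and with $y_i$.
\end{proof}

\begin{remark}\label{r:examples}
Every non-abelian $2$-group has a pair satisfying \eqref{e:ab}. Indeed, take
non-commuting $a$ and $b$, and replace $b$ by the last of $b,b^2,b^4,\dots$
which does not commute with $a$. The following amenable groups therefore contain
switching sequences.

(a) The group $S_\infty$ of finitely supported permutations of $\N$. Take for
$a_j$ the transposition $(3j-2,\,3j-1)$, and for $b_j$ the transposition
$(3j-1,\,3j)$.

(b) The direct sum of countably many dihedral groups of order $8$. This group is
residually finite, nilpotent of class two, and of exponent $4$.

(c) The restricted wreath product $K\wr\mathbb Z$, where
$K=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. This group is finitely generated,
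torsion-free, and solvable.

(d) The first Grigorchuk group. It is a $2$-group of subexponential growth. The
rigid stabilizers of pairwise incomparable vertices of its tree commute with
each other and are non-abelian (cf.\ \cite[Chapter VIII]{dH}).
\end{remark}

\section{Homomorphisms of Fourier algebras}

We first show that a non-trivial change of the identity map along a switching
sequence cannot be mixed piecewise affine.

\begin{lemma}\label{l:notaffine}
Let $H$ be a subgroup of $G$ with the discrete topology, let $(x_j,y_j)$ be a
switching sequence in $H$, and put $D=\{x_j,y_j:j\in\N\}$. Let $\alpha:H\to G$
satisfy $\alpha(h)=h$ for all $h\in H\setminus D$, and $\alpha(x_j)\ne x_j$ for
infinitely many $j$. Then $\alpha$ is not mixed piecewise affine.
\end{lemma}

\begin{proof}
Assume that it is. Since there are finitely many pieces, we can find a set
$Y=C_0\setminus(C_1\cup\dots\cup C_m)$, with each $C_l$ a coset in $H$, an
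affine or anti-affine map $\theta:C_0\to G$ with $\theta|_Y=\alpha|_Y$, and an
infinite set $I\subseteq\N$ such that
$$x_j\in Y\quad\text{and}\quad\theta(x_j)\ne x_j\qquad(j\in I).$$
For $n\in\{3,5\}$, an \emph{$n$-word} will mean an alternating product
$$x_{j_1}x_{j_2}^{-1}x_{j_3}\cdots x_{j_{n-1}}^{-1}x_{j_n}
\qquad(j_1<\dots<j_n\text{ in }I).$$
All such words lie in $C_0$. By Ramsey's theorem, we may shrink $I$ so that, for
each $n\in\{3,5\}$, each of the sets $C_1,\dots,C_m,D$ contains either all
$n$-words or none. We show that the first alternative never occurs.

Suppose that $C_l$ contains all $n$-words, where $l\ge1$, and let
$K=C_lC_l^{-1}$. Comparing two $n$-words which differ only in the first letter,
we get $x_ix_{i'}^{-1}\in K$ for all $i,i'\in I$. Hence every $n$-word lies in
$Kx_{j_n}$, where $x_{j_n}$ is its last letter. As $C_l$ is a right coset of
$K$, this gives $x_{j_n}\in C_l$, contradicting $x_{j_n}\in Y$.

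Suppose that $D$ contains all $n$-words. Fix $j_1<\dots<j_{n-1}$ in $I$, and put
$h=x_{j_1}x_{j_2}^{-1}\cdots x_{j_{n-1}}^{-1}$. The words $hx_j$, for $j\in I$
with $j>j_{n-1}$, are distinct elements of $D$. So one of them is $x_k$ or $y_k$
with $k>j_1$. For this $j$, both $x_j$ and $hx_j$ conjugate $y_{j_1}$ to
$x_{j_1}$, and hence $h$ commutes with $x_{j_1}$. However, $x_{j_1}^{-1}h$ is a
product of an odd number of elements, each of which interchanges $x_{j_1}$ and
$y_{j_1}$ under conjugation. Thus $h$ does not commute with $x_{j_1}$, a
contradiction.

Consequently, all $3$-words and $5$-words lie in $Y\setminus D$, and they are
fixed by $\theta$. Choose $j_1<\dots<j_5$ in $I$ and write $p_k=x_{j_k}$. The
element $g=p_4^{-1}p_5$ commutes with $p_1$, $p_2$, and $p_3$, since both of its
factors interchange the corresponding pairs. Consider the words
$$r=p_1p_2^{-1}p_3,\qquad s=p_3g,\qquad t=rg.$$
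We have
$$st^{-1}r=p_3\qquad\text{and}\qquad rt^{-1}s=g^{-1}p_3g=p_3.$$
Now $\theta(p_3)=\theta(st^{-1}r)$ equals $st^{-1}r$ if $\theta$ is affine, and
$rt^{-1}s$ if $\theta$ is anti-affine. In both cases $\theta(p_3)=p_3$, contrary
to the choice of $I$.
\end{proof}

We can now solve Problem A.

\begin{theorem}\label{t:hom}
Let $(x_j,y_j)$ be a switching sequence in a locally compact group $G$, and let
$H$ be a subgroup containing it, with the discrete topology. For
$I\subseteq\N$, let $\sigma_I:H\to G$ interchange $x_j$ and $y_j$ for $j\in I$
and fix all other points. Put $\Phi_I\mu=\mu\circ\sigma_I$.

(i) $\Phi_I$ is a homomorphism from $B(G)$ into $B(H)$ of norm at most $5$, and
$\Phi_I\mu-\mu|_H\in A(H)$ for all $\mu\in B(G)$.

(ii) The homomorphism $\Phi_I:\ag\to B(H)$ is induced by a mixed piecewise
affine map if and only if $I$ is finite.

(iii) If $G=H$ is discrete, then $I\mapsto\Phi_I|_{\ag}$ embeds the group
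$(\mathbb Z/2\mathbb Z)^{\N}$ into the automorphism group of $\ag$. If $G$ is
also amenable, then $\Phi_I-\mathrm{id}$ is negligible on $\ag$ for every $I$.
\end{theorem}

\begin{proof}
(i) We have
$$\Phi_I\mu-\mu|_H=\sum_{j\in I}\bigl(\mu(x_j)-\mu(y_j)\bigr)
(\delta_{y_j}-\delta_{x_j}).$$
Apply Corollary \ref{c:operator} with $f_j=\delta_{y_j}-\delta_{x_j}$ for
$j\in I$, and $f_j=0$ otherwise. It shows that the right side lies in $A(H)$ and
has norm at most $4\|\mu\|$. Composition with a map is clearly multiplicative.

(ii) The only map which induces $\Phi_I$ is $\sigma_I$. If $I$ is finite, then
$\sigma_I$ is piecewise affine, because singletons are cosets. If $I$ is
infinite, Lemma \ref{l:notaffine} applies.

(iii) By (i), $\Phi_I$ maps $\ag$ into itself. Also,
$\Phi_I\Phi_J=\Phi_{I\triangle J}$, and $\Phi_I$ is the identity on $\ag$ only
when $I$ is empty. The last assertion follows from Corollary \ref{c:operator}.
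\end{proof}

For the amenable groups of Remark \ref{r:examples}, the automorphisms $\Phi_I$
are therefore invisible both on $B(G)/\ag$ and on $\ucb^\perp$. For infinite
$I$, the Ilie-Spronk theorem and (ii) show that $\Phi_I$ is not completely
bounded, and that neither is its composition with inversion.

\begin{corollary}\label{c:compact}
Let $G$ be either

(1) a product of infinitely many non-abelian finite $2$-groups, or

(2) a compact connected group whose commutator subgroup is not a Lie group.

\noindent Then there are a countable amenable discrete group $H$ and a
homomorphism $\ag\to B(H)$ which is not induced by a mixed piecewise affine map.
\end{corollary}

\begin{proof}
By Proposition \ref{p:construct} and Theorem \ref{t:hom}, it suffices to find
commuting amenable subgroups $L_j=\langle a_j,b_j\rangle$ satisfying
\eqref{e:ab}, and to let $H$ be the group which they generate. In case (1), we
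take them inside distinct factors.

In case (2), the commutator subgroup is the image of a product $\prod_iS_i$ of
simply connected simple compact Lie groups, under a continuous homomorphism with
central kernel \cite[Chapter 9]{HM}. There are infinitely many factors, since
the image is not a Lie group. Each $S_i$ receives a non-trivial continuous
homomorphism from $SU(2)$. So we obtain homomorphisms $SU(2)\to G$, indexed by
$j\in\N$, with finite kernels and commuting images. In $SU(2)$, take a diagonal
element $a$ of infinite order, and an element $b$ with $bab^{-1}=a^{-1}$ and
$b^2=-1$. The images $a_j,b_j$ of $a,b$ satisfy \eqref{e:ab} and generate a
metabelian group.
\end{proof}

\section{Complemented ideals}

The following theorem solves Problem B.

\begin{theorem}\label{t:ideal}
Let $(x_j,y_j)$ be a switching sequence in a discrete group $G$. Put
$X=\{x_j:j\in\N\}$, and let $J$ be the closed ideal of all $u\in\ag$ vanishing
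off $X$.

(i) $J=\ell_2(X)$, and $\|u\|_{\ag}\le\|u\|_2\le2\sqrt2\,\|u\|_{\ag}$ for all
$u\in J$.

(ii) There is a projection from $\ag$ onto $J$, of norm at most $2\sqrt2$, whose
kernel is a subalgebra.

(iii) $J$ has no BAI, and its hull $G\setminus X$ does not belong to
$\Omega(G)$.

(iv) If $G$ is amenable, then there is no completely bounded projection from
$\vng$ onto $J^\perp$. In particular, $J$ is not completely complemented.
\end{theorem}

\begin{proof}
Every $u\in J$ vanishes at all the $y_j$. Hence (i) follows from Theorem
\ref{t:estimate}(ii) and \eqref{e:l2}.

(ii) By Corollary \ref{c:operator}, the formula
$$Qu=\sum_j\bigl(u(x_j)-u(y_j)\bigr)\delta_{x_j}$$
defines an operator from $\ag$ into $J$ of norm at most $2\sqrt2$. It is the
identity on $J$. Its kernel consists of the $u$ with $u(x_j)=u(y_j)$ for all
$j$, and these form a subalgebra.

(iii) A BAI of $J$ would be bounded in $\ell_2(X)$ and would converge pointwise
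to $1$ on the infinite set $X$, which is impossible. Since
$1_X(x_j)-1_X(y_j)=1$ for all $j$, Theorem \ref{t:estimate}(ii) gives
$1_X\notin B(G)$. Thus $G\setminus X\notin\Omega(G)$.

(iv) We use an observation of Haagerup \cite{Ha}: if $\Psi$ is a completely
bounded map on $\vng$, not necessarily normal, then
$g\mapsto\langle\Psi(\lambda(g)),\delta_g\rangle$ is a completely bounded
multiplier of $\ag$. As $G$ is amenable, this function lies in $B(G)$. Suppose
that $P$ is a completely bounded projection onto $J^\perp$, and take
$\Psi=\mathrm{id}-P$. If $g\notin X$, then $\lambda(g)\in J^\perp$, so
$\Psi(\lambda(g))=0$. If $g\in X$, then $\delta_g\in J$, so
$\langle\Psi(\lambda(g)),\delta_g\rangle=1$. Hence $1_X\in B(G)$, contrary to
the proof of (iii).
\end{proof}

For one class of amenable groups, our results combine with the known positive
theorems to give a complete answer.

\begin{corollary}\label{c:fc}
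Let $G$ be a discrete $2$-group all of whose conjugacy classes are finite. Then
the following statements are equivalent:

(i) $G$ has an abelian subgroup of finite index.

(ii) For every locally compact group $H$, every homomorphism $\ag\to B(H)$ is
induced by a mixed piecewise affine map.

(iii) Every automorphism of $\ag$ is induced by a mixed piecewise affine map.

(iv) Every complemented closed ideal in $\ag$ has a BAI.
\end{corollary}

\begin{proof}
Assume (i). Then (ii) is Host's theorem \cite{Ho}, and it implies (iii). By
Forrest-Wood \cite{FW}, every bounded operator on $\ag$ is completely bounded.
So every complemented ideal is completely complemented, and (iv) follows from
\cite{Wo,FKLS}.

Assume that (i) fails. We choose pairs $a_j,b_j$ satisfying \eqref{e:ab}
inductively. The centralizer of the finitely many elements already chosen has
finite index in $G$, and is therefore a non-abelian $2$-group. By Remark
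\ref{r:examples}, it contains a further such pair. Proposition \ref{p:construct}
now gives a switching sequence in $G$. Hence (ii) and (iii) fail by Theorem
\ref{t:hom}, and (iv) fails by Theorem \ref{t:ideal}.
\end{proof}

We close by indicating what these results leave open.

$\bullet$ We have not described all homomorphisms $\ag\to B(H)$ for amenable
$G$. Theorem \ref{t:hom} shows that any such description must allow for
negligible perturbations of infinite rank.

$\bullet$ In the direct sum of the groups $L_j$ of Proposition
\ref{p:construct}, the map $\sigma_I$ agrees at each point either with the
identity or with the automorphism $\bigoplus_j\mathrm{Ad}\,b_j$. What fails is
that the pieces can be taken from the coset ring. We do not know whether, for
amenable $G$, the map inducing a homomorphism is always affine or anti-affine on
each of finitely many \emph{arbitrary} sets.

$\bullet$ In a switching sequence, $x_2^2$ commutes with $x_1$ while $x_2$ does
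not. So our construction does not apply to groups in which every element has odd
order. We do not know the answers to Problems A and B for such amenable groups,
nor for polycyclic groups or compact Lie groups.

\end{document}
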